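\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Local-Global Problem for Irrational Triangles]{On the Local-Global Problem for Combinatorial Period Lengths of Closed Billiards on Irrational Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost every even number is a combinatorial period length on every isosceles triangle with apex angle at most $\pi/5$, and on every right triangle with an angle at most $\pi/10$. The angles need not be rational multiples of $\pi$. If the apex angle is at most $\pi/10$, then every even number greater than $2$ and not divisible by $32$ occurs.
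\end{abstract}
\maketitle

\section{Introduction}

A billiard trajectory in a polygon moves in straight lines, reflects elastically in the sides, and is required to avoid the vertices. If it comes back to its starting point with its starting direction, then the number of reflections up to the \emph{first} such return is its \emph{combinatorial period length}, or \emph{period} for short. We ask which integers are periods on a given table. The trajectories next to one of odd period have twice that period, and we consider only even periods.

For tables that tile the plane by reflections, this is a question about primitive lattice points. Baxter and Umble \cite{BU} worked it out for the equilateral triangle, and asked how far their results extend to acute isosceles triangles. Next come the lattice polygons of Veech \cite{Veech}, whose unfoldings have a lattice in $\mathrm{SL}_2(\R)$ of affine symmetries. For the regular pentagon, computer experiments suggested the following.

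\begin{conj}[Davis--Leli\`evre \cite{DL}]\label{conj:DL}
All positive even integers other than $2$, $12$, $14$ and $18$ are periods of trajectories on the regular pentagon that have no rotational symmetry.
\end{conj}

Kontorovich and Zhang \cite{KZ} treated this as a local-global problem for a linear form on an orbit of a thin group. They proved that at most $O(X/(\log X)^{1/40})$ even numbers up to $X$ are missed.

Their argument rests on the parabolic elements of the Veech group. Call a polygon \emph{irrational} if one of its angles is not a rational multiple of $\pi$. Its unfolding then has infinite genus, and its Veech group consists of rotations \cite{Valdez}. Masur's theorem \cite{Masur} on the existence of closed trajectories does not apply either. Some things are known: trajectories perpendicular to a side of a right triangle are typically closed (see \cite{Troub}), some irrational polygons have superlinearly many closed trajectories \cite{HooperGrowth}, and a recent preprint of Forni \cite{Forni} gives a non-constructive argument for one closed trajectory on any polygon. We know of no irrational triangle for which a density-one statement about periods has been proved.

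Our main result gives one for whole intervals of triangles. Let $T_\theta$ be the isosceles triangle with apex angle $\theta$, and let $R_\alpha$ be the right triangle with an angle $\alpha$.

\begin{thm}\label{thm:main}
Let $P=T_\theta$ with $0<\theta\le\pi/5$, or $P=R_\alpha$ with $0<\alpha\le\pi/10$. Then almost every even number is a period on $P$.

More precisely, the number of even integers up to $X$ which are not periods is
$$\ll X\exp\bigl(-c\sqrt{\log X}\bigr),$$
where $c>0$ and the implied constant are absolute.
\end{thm}

On isosceles triangles, we can remove the exceptions altogether outside a single residue class.

\begin{thm}\label{thm:exact}
Let $L\ge4$ be even, and let $2^\kappa$ be the largest power of $2$ dividing $L$. Then $L$ is a period on $T_\theta$ whenever
$$
\theta\le\begin{cases}\pi/4,&\kappa=1,\\ \pi/10,&\kappa=2,\\ \pi/(2^{\kappa-1}+1),&\kappa\ge3.\end{cases}
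$$
In particular, for $\theta\le\pi/10$, every even $L\ge4$ not divisible by $32$ is a period. The number $32$ can be replaced by any given power of $2$ once $\theta$ is small enough.
\end{thm}

The value $L=2$ never occurs, since a triangle has no parallel sides. The trajectories that we construct stay near one side of the table, so the method also applies to polygons with any number of sides.

\begin{thm}\label{thm:poly}
Let $\mu,\nu\ge1$ be integers. Let $P_0$ be a simple polygon with a side $VW$ such that the angles at $V$ and $W$ are $\pi/2\mu$ and $\pi/2\nu$. Let $P$ be a polygon whose vertices are sufficiently close to those of $P_0$. Suppose that its angle $\beta$ at $V$ is less than $\pi/2\mu$, and that its angle at $W$ is either $\beta$ or $\pi/2\nu$. Then the conclusion of Theorem \ref{thm:main} holds for $P$, with constants depending only on $\mu$ and $\nu$.
\end{thm}

For every $n\ge3$, this covers open pieces of hypersurfaces in the space of $n$-gons. Examples are the right triangles with an angle slightly less than $\pi/4$ or $\pi/6$, and the nearly rectangular quadrilaterals having a right angle next to an acute one.

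The proofs restore an orbit to the problem. The unfolding has no parabolic symmetry, but a compact piece of it carries two chains of cylinders which all have the same modulus. This is so for every real value of the angle. Each of the two resulting multitwists is affine on a part of the piece. Words in them can therefore be applied to a closed geodesic, as long as it stays in the appropriate part at every step. They act on homology by integer matrices which do not depend on the angle, and the period is a linear form on the resulting partial orbit. We establish this in \S\S\ref{sec:cap}--\ref{sec:periods}. Theorem \ref{thm:exact} follows in \S\ref{sec:exact} from a few arithmetic progressions, and Theorem \ref{thm:main} follows in \S\ref{sec:main} from the large sieve. Theorem \ref{thm:poly} is proved in \S\ref{sec:poly}.

Some remarks:

\begin{rmk}
The equality of moduli is Veech's computation for regular polygons \cite{Veech}. Hooper \cite{HooperInf} extended it to polygons inscribed in parabolas and hyperbolas, and noted that his parabola surface is a limit of surfaces coming from irrational billiards. The idea of producing many closed trajectories inside one piece of an irrational unfolding is in the spirit of \cite{HooperGrowth}. The use of three parabolic powers to produce a ternary cubic is taken from \cite{KZ}. Our sieve argument follows Vaughan \cite{Vaughan} and Conrey--Shah \cite{CS}. It exploits all three variables, which is why it saves more than any power of $\log X$.
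\end{rmk}

\begin{rmk}
We do not prove that the exceptional set is finite for any of these tables, and we prove nothing about Conjecture \ref{conj:DL} itself. In \S\ref{sec:obstr} we show that finitely many of our progressions can never cover all large even numbers. It would also be interesting to remove the restrictions on the angles in Theorem \ref{thm:main}.
\end{rmk}

\section{A Surface with Partial Symmetries}\label{sec:cap}

Fix an integer $m\ge2$ and a real number $\theta=2\alpha>0$ with
\begin{equation}\label{eq:angle}
(m+1)\theta\le\pi .
\end{equation}
For $0\le t\le m+1$, define points on the unit circle about the origin $O$ by
$$
z_t=\exp\bigl(i(t+1)\alpha\bigr)\quad(t\text{ odd}),\qquad z_t=\exp(-it\alpha)\quad(t\text{ even}).
$$
They are equally spaced along an arc of length $(m+1)\theta$, and are numbered in a zigzag starting from the middle. Let $F$ be their convex hull.

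The chord $c_t=[z_{t-1},z_t]$ subtends the angle $t\theta$. So it has length $2\sin t\alpha$ and lies at distance $\cos t\alpha$ from $O$. Chords whose indices have the same parity are parallel. We let $c_0$ be the point $z_0$. The boundary of $F$ consists of $c_{m+1}$ and the equal sides
$$
e_0=[z_0,z_1],\qquad e_t=[z_{t-1},z_{t+1}]\quad(1\le t\le m).
$$
In counterclockwise order, these sides are
\begin{equation}\label{eq:order}
\dots,\ e_3,\ e_1,\ e_0,\ e_2,\ e_4,\ \dots
\end{equation}

\begin{lem}\label{lem:chord}
Suppose that an oriented line enters $F$ through the interior of $e_s$ and leaves through the interior of $e_t$. Then its direction is $\pm i\zeta$ for a point $\zeta$ in the interior of the arc. If $e_s$ precedes $e_t$ in \eqref{eq:order}, then the sign is $+$ and $O$ lies strictly to the left of the line. Otherwise the sign is $-$ and $O$ lies strictly to the right.
\end{lem}

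\begin{proof}
The line meets the circle in the open arcs cut off by $e_s$ and $e_t$. By \eqref{eq:angle}, the two intersection points are less than $\pi$ apart along the arc. Take $\zeta$ midway between them.
\end{proof}

Let $S$ be the translation surface obtained from disjoint copies of $F$ and $-F$ by gluing each $e_t$ to $-e_t$ by a translation. The chords $\pm c_{m+1}$ form its boundary. Let $S^\circ$ be $S$ with the boundary and the vertices removed. By a \emph{closed geodesic} we mean an oriented closed straight line in $S^\circ$, traversed once. It has constant direction, so it crosses a given side $e_t$ always in the same sense. Hence the number of its crossings with $e_t$ is the absolute value of the algebraic intersection number.

For $1\le t\le m$, let $\Delta_t$ be the triangle $z_{t-1}z_tz_{t+1}$, and put $\Delta_0=\emptyset$. These triangles tile $F$. The union $\Delta_{t-1}\cup\Delta_t$ is a trapezoid (a triangle if $t=1$) with parallel sides $c_{t-1},c_{t+1}$ and legs $e_{t-1},e_t$. Together with its negative it forms a cylinder $C_t$ in $S$, for which
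\begin{equation}\label{eq:modulus}
\frac{\text{circumference}}{\text{height}}
=\frac{2\sin(t-1)\alpha+2\sin(t+1)\alpha}{\cos(t-1)\alpha-\cos(t+1)\alpha}=2\cot\alpha .
\end{equation}
This does not depend on $t$.

Let $\gamma_t$ be the core of $C_t$; it passes through the midpoints of $e_{t-1}$ and $e_t$. Orient it so that it enters $F$ by the side of odd index and leaves by the side of even index. Cores of the same parity then have the same direction. The cores $\gamma_t$ and $\gamma_{t+1}$ cross exactly once, at the midpoint of $e_t$, and no other two cores meet.

We now describe the twists. Consider finitely supported integer sequences $v=(v_1,v_2,\dots)$, with the convention $v_0=0$, and let $\eps_1,\eps_2,\dots$ be the standard basis. For $k\in\Z$, let $A^k$ be the map which replaces
\begin{equation}\label{eq:twist}
v_t\quad\text{by}\quad v_t+k(v_{t-1}+v_{t+1})
\end{equation}
for all odd $t$, and leaves the other coordinates alone. Let $B^k$ do the same for all even $t\ge2$. Let $\cO_m$ be the set of vectors that can be reached from some $\pm\eps_t$ by a sequence of such maps, in such a way that every vector in the sequence is supported in $\{1,\dots,m\}$.

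\begin{prop}\label{prop:twist}
For every $v\in\cO_m$, the class $\sum_t v_t[\gamma_t]\in H_1(S^\circ;\Z)$ is represented by a closed geodesic.
\end{prop}

\begin{proof}
This is clear for $v=\pm\eps_t$. Suppose that $\gamma$ is a closed geodesic representing $v$. Fix a parity and an integer $k\neq0$ for which the result of \eqref{eq:twist} is still supported in $\{1,\dots,m\}$. Let $U$ be the union of the closed cylinders $C_t$, $t\le m$, of that parity.

We claim that $\gamma$ lies in the interior of $U$. If $m$ has the given parity, then $U=S$. If not, then $U$ contains all of $S$ outside $\pm\Delta_m$, and the support condition forces $v_m=0$. The only core that meets $e_m$ is $\gamma_m$, so $\gamma$ does not meet $e_m$. Nor does it meet $\pm c_{m+1}$. A line that meets a closed triangle and avoids its vertices meets two of its sides. Hence $\gamma$ misses $\pm\Delta_m$, which proves the claim.

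In each cylinder of $U$, take positively oriented coordinates $(x,y)$ with $x$ along the core and $y=0$ on one boundary component. By \eqref{eq:modulus}, the shear
$$(x,y)\mapsto(x+2ky\cot\alpha,\ y)$$
fixes both boundary components pointwise. These shears, extended by the identity, define a homeomorphism of $S^\circ$ which is affine with constant derivative on the interior of $U$. It therefore takes $\gamma$ to a closed geodesic.

This homeomorphism is the product of the $k$-th powers of the Dehn twists about the $\gamma_t$ of the given parity. So the class of the new geodesic is
$$[\gamma]+k\sum_t(\gamma_t\cdot\gamma)[\gamma_t].$$
The numbers $\gamma_t\cdot\gamma_{t\pm1}$ occurring here are all $1$ or all $-1$, since the sign depends only on the two directions. After replacing $k$ by $-k$ if necessary, we obtain \eqref{eq:twist}.
\end{proof}

\section{Combinatorial Periods on the Triangles}\label{sec:periods}

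For an integer $a\ge1$, define the linear form
$$
\ell_a(v)=\sum_{t\ge1}(at+1)v_t .
$$

\begin{prop}\label{prop:period}
Assume \eqref{eq:angle}, and let $v\in\cO_m$ have nonnegative coordinates. Then $2\ell_1(v)$ is a period on $T_\theta$, and $2\ell_2(v)$ is a period on $R_{\theta/2}$.
\end{prop}

\begin{proof}
Let $\gamma$ be a closed geodesic representing $v$. It crosses $e_t$ exactly
$$n_t=v_t+v_{t+1}$$
times, entering $F$ if $t$ is odd and leaving $F$ if $t$ is even. These crossings divide $\gamma$ into $\sum n_t=2\sum v_t$ segments, which we call \emph{passages}. They lie alternately in $F$ and $-F$. Each joins a side of odd index to a side of even index.

\emph{Step 1: general position.} By Lemma \ref{lem:chord}, the origin is to the left of every passage in $F$, and to the right of every passage in $-F$. Define the \emph{radius} of a passage to be the distance from the origin to its line. Distinct passages in $F$ lie on distinct parallel lines on the same side of $O$, so they have distinct radii. The same holds in $-F$. A small parallel displacement of $\gamma$ increases all radii in one of $F,-F$ and decreases all radii in the other by the same amount. After such a displacement, we may assume that all passages have distinct radii, and that $\gamma$ avoids the midpoints of the $e_t$.

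\emph{Step 2: folding.} Call the segments from $O$ to the vertices of $F$ \emph{spokes}, and those from $O$ to the midpoints of the $e_t$ \emph{bisectors}. By \eqref{eq:angle}, $F$ is covered by the triangles with apex $O$ and bases $e_t$, and each of these is a copy of $T_\theta$. Folding along the spokes gives a continuous map $f:F\to T_\theta$ which takes each $e_t$ isometrically onto the base.

Let $\sigma$ be the reflection of $T_\theta$ in its axis, and define $f$ on $-F$ by $f(-x)=\sigma f(x)$. If $x,x'\in e_t$ are symmetric about the midpoint, then $x$ is glued to $-x'$, and $f(-x')=\sigma f(x')=f(x)$. Hence $f$ is well defined on $S$. It is a local isometry except along the sides $e_t$ and the spokes of $\pm F$, where it is a fold. Thus $f(\gamma)$ is a closed billiard trajectory, with one reflection for each crossing of a side or a spoke.

Folding $T_\theta$ along its axis gives a trajectory on $R_{\theta/2}$. It avoids the right angle by Step 1, and has one further reflection for each crossing of a bisector.

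\emph{Step 3: counting.} For this count we identify a passage in $-F$ with its negative in $F$. A passage joining $e_s$ and $e_t$, with $s$ odd and $t$ even, crosses one spoke for each vertex between these sides in \eqref{eq:order}. There are
$$\tfrac12(s+t+1)=\tfrac12\bigl(s+\tfrac12\bigr)+\tfrac12\bigl(t+\tfrac12\bigr)$$
such vertices. Every crossing of a side is an end of two passages. So the total number of spoke crossings is
$$
\sum_{t=0}^m\bigl(t+\tfrac12\bigr)n_t=2\sum_t tv_t .
$$
Adding the $2\sum v_t$ side crossings gives $2\ell_1(v)$ reflections on $T_\theta$.

A passage which crosses $r$ spokes also crosses the $r-1$ bisectors between them. In addition, it crosses the bisector of a side on which it ends exactly when that end lies on the half of the side farther along the arc from its other end. The two passage ends belonging to one crossing of $e_t$ are symmetric about the midpoint of $e_t$, and both passages arrive from sides of the opposite parity. So exactly one of them contributes in this way. There are as many crossings as passages. Hence the number of bisector crossings is also $2\sum tv_t$, and there are $2\ell_2(v)$ reflections on $R_{\theta/2}$.

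\emph{Step 4: first return.} The folded passages are precisely the stretches of the trajectory between consecutive reflections in the side opposite $O$. Folding preserves the distance of a line from $O$. By Step 1 these stretches are all different. So the trajectory does not close up before $\gamma$ does.
\end{proof}

For example, $\eps_1$ gives the familiar perpendicular trajectories of period $4$ on $T_\theta$ and of period $6$ on $R_{\theta/2}$. The vector $\eps_2$ gives the trajectories of period $6$ on $T_\theta$ that run alongside Fagnano's.

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Write $L=2N$, and recall that $\ell_1(v)=2v_1+3v_2+4v_3+\cdots$. We use the following vectors. For $k\ge0$,
\begin{equation}\label{eq:f1}
B^k\eps_1=(1,k)\in\cO_2,\qquad \ell_1=3k+2 .
\end{equation}
For $t\ge2$ and $k\ge0$, a single twist of $\eps_t$ gives
\begin{equation}\label{eq:f2}
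\eps_t+k(\eps_{t-1}+\eps_{t+1})\in\cO_{t+1},\qquad \ell_1=(t+1)(2k+1).
\end{equation}
For $h\ge1$,
\begin{equation}\label{eq:f3}
A^kB^{\pm h}(\pm\eps_1)=(hk\pm1,\ h,\ hk)\in\cO_3,\qquad \ell_1=3h(2k+1)\pm2 ,
\end{equation}
where we take $k\ge0$ with the upper sign and $k\ge1$ with the lower. Finally, applying $A^{-1},B,A^{-1},B$ in turn to $\eps_2$ gives
$$
(-1,1,-1),\quad(-1,-1,-1,-1),\quad(0,-1,1,-1,1),\quad(0,0,1,1,1,1).
$$
A further application of $A^k$, with $k\ge0$, gives
\begin{equation}\label{eq:f4}
(0,\ 0,\ 1+k,\ 1,\ 1+2k,\ 1,\ k)\in\cO_7,\qquad \ell_1=24k+22 .
\end{equation}
The vectors in \eqref{eq:f1}--\eqref{eq:f4} are nonnegative, and $\cO_m\subset\cO_{m+1}$. We apply Proposition \ref{prop:period} in three cases.

\begin{enumerate}
\item Let $\kappa=1$, so that $N\ge3$ is odd, and take $m=3$. The numbers $N\equiv3\pmod 6$ come from \eqref{eq:f2} with $t=2$. The numbers $N\equiv\pm1\pmod6$ come from \eqref{eq:f3} with $h=1$.

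\item Let $\kappa=2$, so that $N\equiv2\pmod4$, and take $m=9$. The numbers $N\equiv2\pmod{12}$ come from \eqref{eq:f1}. Those with $N\equiv6\pmod{12}$ come from \eqref{eq:f2} with $t=5$, and those with $N\equiv22\pmod{24}$ from \eqref{eq:f4}. The numbers $N=24k+10$ with $k\ge1$ come from \eqref{eq:f3} with $h=4$ and the lower sign. This leaves $N=10=\ell_1(\eps_9)$.

\item Let $\kappa\ge3$, and take $m=2^{\kappa-1}$. Then $N$ is an odd multiple of $m$, and it comes from \eqref{eq:f2} with $t=m-1$.
\end{enumerate}
In each case, \eqref{eq:angle} is exactly the hypothesis on $\theta$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $h,k\ge1$ and $j\ge0$, the vector
$$
B^jA^kB^h\eps_1=\bigl(1+hk,\ \ h+j(1+2hk),\ \ hk,\ \ jhk\bigr)
$$
is nonnegative and lies in $\cO_4$. Put $b=2a+1$ and $d=8a+3=4b-1$. The value of $\ell_a$ at this vector is the ternary cubic
\begin{equation}\label{eq:cubic}
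G_a(h,k,j)=a+1+bh+2bhk+j(b+dhk).
\end{equation}

\begin{lem}\label{lem:sieve}
Fix $a\ge1$. The number of positive integers up to $X$ which are not of the form $G_a(h,k,j)$, with $h,k\ge1$ and $j\ge0$, is $\ll X\exp(-c\sqrt{\log X})$. Here $c>0$ and the implied constant depend only on $a$.
\end{lem}

\begin{proof}
Let $p=b+dM$ be prime, with $M\ge1$. For each divisor $h$ of $M$,
$$
G_a(h,M/h,j)=r_h+jp,\qquad\text{where}\quad r_h=a+1+bh+2bM .
$$
The $r_h$ are distinct, and $0<r_h\le a+1+3bM<p$. So every positive integer congruent to some $r_h$ modulo $p$ is represented. Let $\omega(p)$ be the number of divisors of $M$, and put $\omega(p)=0$ for all other primes. Then $\omega(p)<p$, and the exceptional integers avoid $\omega(p)$ residue classes modulo each prime $p$. By Montgomery's large sieve \cite[Chapter 7]{IK}, the number of exceptions up to $X$ is at most $2X/H$, where
$$
H=\sum_{\substack{q\le\sqrt X\\ q\text{ squarefree}}}\ \prod_{p\mid q}\frac{\omega(p)}{p-\omega(p)} .
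$$

To bound $H$ from below, we use the Bombieri--Vinogradov theorem \cite[Chapter 17]{IK} in the form
$$
\sum_{q\le x^{2/5}}\ \max_{(u,q)=1}\Bigl|\pi(x;q,u)-\frac{\operatorname{li}x}{\varphi(q)}\Bigr|\ll\frac{x}{\log x}.
$$
Since $(b,d)=1$, it gives, for large $x$,
$$
\sum_{p\le x}\omega(p)\ \ge\sum_{\substack{h\le x^{1/3}\\(h,b)=1}}\bigl(\pi(x;dh,b)-1\bigr)
\ =\ \operatorname{li}x\sum_{\substack{h\le x^{1/3}\\(h,b)=1}}\frac1{\varphi(dh)}+O\Bigl(\frac x{\log x}\Bigr)\ \gg\ x .
$$
By partial summation, there is a $\delta\in(0,1)$ such that
$$
\Sigma(y):=\sum_{p\le y}\frac{\omega(p)}p\ge\delta\log y
$$
for all large $y$.

Take $y=\exp\sqrt{\log X}$ and $r=\lfloor\frac\delta3\sqrt{\log X}\rfloor$. Then $y^r\le\sqrt X$ and $\Sigma(y)\ge3r$. In $H$, keep only the products of $r$ distinct primes up to $y$. Choosing these primes one at a time, and using $\omega(p)/p\le1$, we find that
$$
H\ \ge\ \frac{(\Sigma(y)-r)^r}{r!}\ \ge\ \frac{(2r)^r}{r!}\ \ge\ 2^r .
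$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\theta=2\alpha\le\pi/5$, then \eqref{eq:angle} holds with $m=4$. By Proposition \ref{prop:period}, every number $2G_1(h,k,j)$ is a period on $T_\theta$, and every number $2G_2(h,k,j)$ is a period on $R_\alpha$. Apply Lemma \ref{lem:sieve} with $a=1$ and $a=2$. The two cubics do not depend on the angle, so neither do the constants.
\end{proof}

\section{Other Polygons}\label{sec:poly}

The surface $S$ can be folded into a table in other ways.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Put $\theta=\pi-2\mu\beta$ and $m=4$. Then $\theta>0$, and $\theta\to0$ as $P\to P_0$. We speak of Case I if the angle at $W$ is $\beta$, and of Case II if it is $\pi/2\nu$. Scale $S$ so that each $e_t$ has length $|VW|$ in Case I, and $2|VW|$ in Case II.

At each vertex of $F$ other than the ends of $c_5$, the angle is $\pi-\theta=2\mu\beta$. Divide it into $2\mu$ equal parts by $2\mu-1$ straight cuts. In Case II, also divide the straight angle at the midpoint of each $e_t$ into $2\nu$ equal parts by $2\nu-1$ cuts. Continue every cut until it leaves $F$.

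As $P\to P_0$, the polygon $F$ collapses to a segment, and the cuts make angles with that segment which are bounded away from zero. So if $P$ is close to $P_0$, the cuts are short, they end on $c_5$, and cuts from different points are disjoint. Each resulting piece of $F$ is of one of two kinds. It is either a thin piece resting on a segment of length $|VW|$, or a small triangle between two adjacent cuts from the same point. A thin piece fits into $P$ along $VW$, with its bounding cuts on the adjacent sides. A small triangle fits into the corner of $P$ at $V$ or $W$.

In Case I, send the vertices along the arc alternately to $V$ and $W$. In Case II, send the vertices to $V$ and the midpoints to $W$. Each angle was divided into an even number of parts, so the pieces fit together to a map $f:F\to P$ which folds along the cuts. Extend it to $S$ by $f(-x)=\sigma f(x)$. In Case I, $\sigma$ is the reflection in the perpendicular bisector of $VW$, which preserves the part of $P$ near $VW$. In Case II, $\sigma$ is the identity. As in Step 2 of Proposition \ref{prop:period}, $f$ is well defined and folds along each $e_t$.

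Now let $v\in\cO_4$ be nonnegative, and choose $\gamma$ as in Step 1. A passage crosses a cut exactly when the starting point of the cut lies between the ends of the passage along the sides \eqref{eq:order}. So Step 3 applies, with each spoke replaced by $2\mu-1$ cuts and, in Case II, each bisector replaced by $2\nu-1$ cuts. The trajectory $f(\gamma)$ therefore has $2\ell_a(v)$ reflections, where
$$
a=2\mu-1\quad\text{in Case I},\qquad a=2\mu+2\nu-2\quad\text{in Case II}.
$$

It remains to see that $f(\gamma)$ does not close up earlier. By Lemma \ref{lem:chord}, $\gamma$ meets the sides $e_t$ at angles $O(\theta)$, and meets the cuts at angles bounded away from zero. So the reflections at which passages begin are recognized by their angle of incidence. At such a reflection, the position and outgoing direction in $P$ determine those in $\pm F$ relative to the side being crossed, up to reflection in its perpendicular bisector. The origin lies on this bisector, at a distance that is the same for all sides. Hence they determine the radius of the passage. The radii are distinct, so the period is $2\ell_a(v)$. Lemma \ref{lem:sieve} completes the proof.
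\end{proof}

\section{An Obstruction to Finite Coverings}\label{sec:obstr}

One might hope to treat the multiples of $32$ by lengthening the list in \S\ref{sec:exact}. We show that no finite list suffices.

\begin{prop}\label{prop:nonzero}
For every $a\ge1$ and $m\ge2$, the form $\ell_a$ has no zero on $\cO_m$.
\end{prop}

\begin{proof}
Choose any $\theta$ satisfying \eqref{eq:angle}. Give $e_t$ the weight
$$g(e_t)=(-1)^t\bigl(at+\tfrac a2+1\bigr).$$
These weights increase strictly along \eqref{eq:order}. For a closed curve in $S^\circ$ transverse to the sides, add the weights of the sides by which it leaves $F$, and subtract the weights of those by which it enters. The result is a combination of intersection numbers, and for $\gamma_t$ it equals $2(at+1)$. So for a closed geodesic $\gamma$ representing $v\in\cO_m$, it equals $2\ell_a(v)$.

All segments of $\gamma$ in $F$ have the same direction, and the interior of the arc contains no pair of antipodal points. By Lemma \ref{lem:chord}, either all these segments move forward in \eqref{eq:order}, or all move backward. Their contributions are therefore nonzero and of one sign.
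\end{proof}

Take a word in powers of $A$ and $B$, apply it to some $\pm\eps_t$, and let one of the exponents $k$ run over $\Z$. The values of $\ell_a$ then have the form $r+kq$. We call such a set a \emph{twist progression}.

\begin{cor}
Any finite union of twist progressions omits all sufficiently large multiples of some positive integer.
\end{cor}

\begin{proof}
Each vector involved lies in some $\cO_m$. By Proposition \ref{prop:nonzero}, no twist progression contains $0$. So either $q=0$ and the progression is a single point, or $q\nmid r$ and it contains no multiple of $q$. Take the product of the nonzero values of $|q|$.
\end{proof}

To reach a number such as $n!$ by these twists, one must therefore use progressions whose moduli grow with $n$. For the cubic $G_1$, this means finding a number $3+11hk$ that divides $N-2-3h-6hk$, for a given $N$. This problem is of the same kind as that of representing all large integers by $xyz+x+y+z$ with $x,y,z\ge1$, which is discussed in \cite{CS,KZ}.

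\begin{thebibliography}{99}

\bibitem{BU} A.~M. Baxter and R.~Umble, \emph{Periodic orbits for billiards on an equilateral triangle}, Amer. Math. Monthly \textbf{115} (2008), 479--491.

\bibitem{CS} B.~Conrey and N.~Shah, \emph{Which numbers are not the sum plus the product of three positive integers?}, arXiv:2112.15551.

\bibitem{DL} D.~Davis and S.~Leli\`evre, \emph{Periodic paths on the pentagon, double pentagon and golden L}, arXiv:1810.11310.

\bibitem{Forni} G.~Forni, \emph{Existence of a periodic orbit for billiards in polygons}, arXiv:2606.10102.

\bibitem{HooperGrowth} W.~P. Hooper, \emph{Lower bounds on growth rates of periodic billiard trajectories in some irrational polygons}, J. Mod. Dyn. \textbf{1} (2007), 649--663.

\bibitem{HooperInf} W.~P. Hooper, \emph{An infinite surface with the lattice property I: Veech groups and coding geodesics}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2625--2649.

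\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{KZ} A.~Kontorovich and X.~Zhang, \emph{On the local-global conjecture for combinatorial period lengths of closed billiards on the regular pentagon}, arXiv:2409.10682.

\bibitem{Masur} H.~Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. \textbf{53} (1986), 307--314.

\bibitem{Troub} S.~Troubetzkoy, \emph{Periodic billiard orbits in right triangles}, Ann. Inst. Fourier \textbf{55} (2005), 29--46.

\bibitem{Valdez} F.~Valdez, \emph{Veech groups, irrational billiards and stable abelian differentials}, arXiv:0905.1591.

\bibitem{Vaughan} R.~C. Vaughan, \emph{On a problem of Erd\H os, Straus and Schinzel}, Mathematika \textbf{17} (1970), 193--198.

\bibitem{Veech} W.~A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. \textbf{97} (1989), 553--583.

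\end{thebibliography}

\end{document}
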